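\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Interpenetrating sheets for carrying stress while controlling heat flow: the joint conductivity--elasticity $G$-closure of light $3d$-printed materials, and of $2d$-printed materials at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A material printed from one solid and void has a volume fraction $f$, an effective conductivity tensor $K^*$ and an effective elasticity tensor $C^*$. The possible values of $K^*$ are classical, and those of $C^*$ were recently found by Bogdan, but the two tensors cannot be chosen independently. Here we determine which triples $(f,K^*,C^*)$ occur together, with no symmetry assumed, in three dimensions in the limit of low density and in two dimensions at every density. After a fractional linear change of variables every triple lies in an explicit convex cone. In three dimensions light materials fill this cone. The materials that do so consist of thin sheets, projected from six dimensions, that pass through one another without touching. In two dimensions, for an isotropic solid, the cone is filled at every density and is described by a trace bound and one $2\times2$ Hermitian matrix inequality. This also gives the elastic $G$-closure of extruded materials. Among isotropic three-dimensional materials of given conductivity, the Hashin--Shtrikman laminates are the stiffest if and only if the Poisson's ratio of the solid lies in $[0,3/7]$.
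\end{abstract}

\section{Introduction}

Suppose that a periodic material is printed, in dimension $d=2$ or $3$, from a solid with unit thermal (or electrical) conductivity and positive definite elasticity tensor $C_1=S_1^{-1}$. The rest of space is void, which neither conducts nor carries stress. Let $\chi$ be the indicator function of the solid and $\av{\cdot}$ the average over the unit cell. The material has volume fraction $f=\av\chi$ and effective tensors given by
\begin{equation}\label{eff}
K^*[\xi]=\inf_T\av{\chi|\xi+\nabla T|^2},\qquad
C^*[\epsilon]=\inf_u\av{\chi\,C_1[\epsilon+\nabla u]},
\end{equation}
where $T$ and $u$ are smooth and periodic. Square brackets denote the quadratic form of a tensor. An elastic form sees only the symmetric part of a matrix, and the value of a form at a complex argument is the sum of its values at the real and imaginary parts.

Which triples $(f,K^*,C^*)$ can be printed? Let $\CG$ be the closure of the set of triples obtained when the solid is a union of voxels, that is, of cubes in some grid $N^{-1}\Z^d$. We call $\CG$ the joint $G$-closure. By Lemma \ref{mix}, general measurable geometries give nothing more. For $d=3$ it is a set in a space of dimension 28, and for $d=2$ in a space of dimension 10.

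Two projections of $\CG$ are known. The pairs $(f,K^*)$ follow from the work of Murat and Tartar \cite{MT} and Lurie and Cherkaev \cite{LC}. The pairs $(f,C^*)$ were partly characterized by Milton, Briane and Harutyunyan \cite{MBH}. Milton and Camar-Eddine \cite{MCE} used that work to find all (average stress, average strain) pairs, and Bogdan \cite{Bog} has now found all pairs $(f,C^*)$. In this paper we find $\CG$ itself for light materials in three dimensions, the regime of foams and lattices, and for materials of any density in two dimensions.

For $f<1$ we have $K^*\le fI<I$ and $C^*\le fC_1<C_1$, so we can form the \emph{reduced triple}
\begin{equation}\label{red}
m=\frac f{1-f},\qquad A=(I-K^*)^{-1}-I,\qquad D=C_1(C_1-C^*)^{-1}C_1-C_1 .
\end{equation}
This is a rescaled $Y$-transform \cite{Mbook}. It is a homeomorphism and preserves order in both directions. When the inverses exist, $A^{-1}=(K^*)^{-1}-I$ and $D^{-1}=(C^*)^{-1}-S_1$ are the resistivity and the compliance added by the void. For light materials $(m,A,D)=(f,K^*,C^*)+O(f^2)$.

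A thin sheet of solid with unit normal $n$ has, per unit volume, the conductivity $P_n=I-n\otimes n$ and the plane-stress stiffness
\begin{equation}\label{plate}
L_n[\epsilon]=\min_{b\in\R^d}C_1[\epsilon+n\otimes b]
=\max_{\sigma=\sigma^T,\ \sigma n=0}\big(2\sigma:\epsilon-S_1[\sigma]\big).
\end{equation}
Define $\CK$ to be the set of triples $(m,A,D)$ for which there is a finite list of unit vectors $n_i$, real numbers $h_i$ and real $d\times d$ matrices $Z_i$, with $Z_i^Tn_i=0$, such that
\begin{gather}
\sum_i h_i^2\le m,\qquad \sum_i h_iZ_i=\sum_i Z_i^TZ_i=A,\label{K1}\\
0\le D[\epsilon]\le\sum_i L_{n_i}[h_i(\epsilon-G)+Z_iG]\quad
\text{for all symmetric $\epsilon$ and all matrices $G$.}\label{K2}
\end{gather}
We will show that the reduced triple of every printed material lies in $\CK$. Our main result is that in three dimensions nothing else constrains light materials: $t^{-1}\CG$ converges to $\CK$ as $t\to0$.

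In the materials that achieve this, $h_i^2$ is the volume of a family of sheets with normal $n_i$, and $Z_i\xi/h_i$ is the temperature gradient in them. In a honeycomb of infinite flat plates that gradient is always $P_n\xi$. With any other gradient the temperature of a sheet drifts away from that of its surroundings, so sheets that cross must be kept apart. We use the three components of the drift as extra coordinates, build a structure in six dimensions, and project it. The sheets are joined near their edges, at places where their temperatures agree. Along the lines where they would otherwise collide they are replaced by interleaved trusses.

When the solid and the printed material are both isotropic the answer is explicit. Let $d=3$, let the solid have bulk, shear and Young's moduli $\kappa,\mu,E$, and let its Poisson's ratio $\nu$ lie in $[0,3/7]$. Then at every $0<f<1$ the possible conductivities $k^*$ and moduli $\kappa^*,\mu^*$ form the closure of the set of positive solutions of
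\begin{equation}\label{box}
k^*\le\frac{2f}{3-f},\qquad
\frac1{\kappa^*}-\frac1\kappa\ge\frac{3(1-\nu)}{E}\Big(\frac1{k^*}-1\Big),\qquad
\frac\mu{\mu^*}-1\ge\frac{10(1-\nu)}{7-5\nu}\Big(\frac1{k^*}-1\Big).
\end{equation}
The last two inequalities are equalities for the laminates that attain the Hashin--Shtrikman bounds \cite{HS,FM}. For every other value of $\nu$, interpenetrating sheets give materials that violate one of them.

Relations between conductivity and stiffness go back to Bristow \cite{Bri}. Milton \cite{M84} obtained a rigorous one by using temperature fields as trial displacements, and Berryman and Milton \cite{BM} obtained others from three-point bounds. Gibiansky and Torquato used the translation method to link the conductivity of an isotropic composite to both moduli in two dimensions \cite{GT93}, and to the bulk modulus in three \cite{GT96,GTcr}. The bulk inequality in \eqref{box} is theirs. Tahmassebpur and Arias \cite{TA} recently computed translation bounds for the three-dimensional shear modulus numerically, and searched for microstructures attaining them. For anisotropic materials there are the approximate relations of Sevostianov and Kachanov \cite{SK}. We know of no earlier characterization of the anisotropic pairs $(K^*,C^*)$.

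Our construction borrows several ideas. Additivity of thin plates at low density is due to Bourdin and Kohn \cite{BK}, and the description of thin structures by measures to Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}. Interpenetrating networks appear in \cite{MC,MK}. Cutting off periodic families of rational planes in a large box, and repairing them near its boundary, is the method by which Burago and Ivanov \cite{BI} and De Rosa, Lei and Young \cite{DLY} build surfaces with prescribed tangent planes.

We also treat two dimensions, where sheets cannot pass through one another. For an isotropic solid they do not need to. If $E$ is its planar Young's modulus and $\omega=(1,\mathrm i)$, then at every density $\CG$ is given by $D\ge0$ and
\begin{equation}\label{2d}
\Tr A\le m,\qquad D[\xi\otimes\omega]\le E\,A[\xi]\quad\text{for all }\xi\in\mathbb C^2 .
\end{equation}
All the results are collected as theorems in Section \ref{s:con}.

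\section{The relevance to multifunctional optimization questions}

This section is only motivational. A cryostat support or a load-bearing wall must carry stress while conducting little heat. Other parts must guide stress along one path and heat along another. In relaxing such a design problem one cannot choose $K^*(x)$ and $C^*(x)$ separately from their own $G$-closures. For instance, a material that insulates perfectly in some direction carries no traction across the planes normal to it. The correct local constraint is $(f,K^*,C^*)(x)\in\CG$. For light structures this becomes the convex constraint of belonging to $\CK$, however many thermal and mechanical loadings are considered.

As an example, take an isotropic solid in three dimensions and a single average stress $\sigma^0$. The least compliance at a given volume fraction is the function on which \cite{MCE} is based. What is the least compliance at a given conductivity? Let $M_1\le M_2\le M_3$ be the eigenvalues of $M=\sigma^0A^{-1}\sigma^0$, put $r_1=\sqrt{M_1+M_2}$ and $r_3=\sqrt{M_3}$, and define
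\begin{equation}\label{W}
W(\sigma^0,A)=\frac1E\begin{cases}
(1-|\nu|)(r_1^2+r_3^2)&\text{if } r_1\ge r_3,\\
r_1^2+r_3^2-2|\nu|r_1r_3&\text{if } |\nu|r_3\le r_1\le r_3,\\
(1-\nu^2)r_3^2&\text{if } r_1\le|\nu|r_3.
\end{cases}
\end{equation}
In Section \ref{s:exp} we show that every porous material with positive definite effective tensors satisfies
\begin{equation}\label{Wb}
(C^*)^{-1}[\sigma^0]\ge S_1[\sigma^0]+W(\sigma^0,A),
\end{equation}
and that this is asymptotically sharp for good insulators of any fixed volume fraction.

\section{Establishing the bounds}\label{s:bounds}

Conditions \eqref{K1} and \eqref{K2} involve the list only through the sums of $h_i^2$, $h_iZ_i$, $Z_i^TZ_i$ and the quadratic forms in $(\epsilon,G)$. The terms with $h^2+|Z|^2=1$ form a compact set in a hyperplane, not through the origin, of a finite-dimensional space. By Carath\'eodory's theorem, lists of a fixed length suffice, and convergent series or integrals of terms give nothing new. Since $\sum(h_i^2+|Z_i|^2)\le m+\Tr A$, the set $\CK$ is closed. Scaling and concatenating lists shows that it is a convex cone. From $\Tr A=\sum h_i\Tr Z_i=\sum|Z_i|^2$ and $(\Tr Z_i)^2\le(d-1)|Z_i|^2$ we get the classical bound
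\begin{equation}\label{tr}
\Tr A\le(d-1)m .
\end{equation}

Now take any measurable geometry with $0<f<1$. We use the Hashin--Shtrikman principle in the Fourier form of Willis \cite{Wil} and Avellaneda \cite{Av}. Their trial polarization is constant in the void. Ours is built, in the spirit of \cite{M84}, from the solution of the conduction problem.

The elastic energy in \eqref{eff} is the minimum of $\av{C_1[\epsilon+\nabla u-\eta]}$ over symmetric fields $\eta\in L^2$ that vanish in the solid. Minimizing first over $u$, one Fourier mode at a time, gives
\[
C^*[\epsilon]=\inf_{\chi\eta=0}\Big(C_1[\epsilon-\av\eta]+\sum_{k\ne0}L_k[\hat\eta(k)]\Big),
\]
where a subscript $k\in\Z^d$ stands for $k/|k|$. Let $\widetilde D[\bar\eta]$ be the infimum of the sum at given $\av\eta=\bar\eta$. Then $C^*=C_1-C_1(C_1+\widetilde D)^{-1}C_1$, so $\widetilde D=D$. The same reasoning applies to conduction, and therefore
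\begin{equation}\label{HS}
D[\epsilon]=\inf_{\chi\eta=0,\ \av\eta=\epsilon}\ \sum_{k\ne0}L_k[\hat\eta(k)],\qquad
A[\xi]=\inf_{\chi p=0,\ \av p=\xi}\ \sum_{k\ne0}|P_k\hat p(k)|^2 .
\end{equation}

Put $h=(1-\chi)/(1-f)$, so that $\av h=1$ and $\sum_{k\ne0}|\hat h(k)|^2=m$. In $\ell^2$, viewed as a real Hilbert space, let $\mathcal V$ be the closure of the set of sequences $(P_k\hat p(k))_{k\neq0}$ with $\chi p=0$ and $\av p=0$. The orthogonal projection of $(\hat h(k)P_k\xi)$ onto $\mathcal V^\perp$ is linear in $\xi$. Call it $(Z(k)\xi)$. Then $P_kZ(k)=Z(k)$, and \eqref{HS} and orthogonality give
\[
A=\operatorname{Re}\sum_{k\ne0}\overline{Z(k)}^{\,T}Z(k)=\operatorname{Re}\sum_{k\ne0}\overline{\hat h(k)}\,Z(k).
\]
By construction there are real matrix fields $H_j$, vanishing in the solid and with average $I$, such that $P_k\hat H_j(k)\to Z(k)$ in $\ell^2$. For any matrix $G$ the field
\[
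\eta=\sym\big(h(\epsilon-G)+H_jG\big)
\]
is admissible in \eqref{HS}. The form $L_k$ is unchanged when a matrix $k\otimes b$ is added to its argument, so we may replace $\hat H_j$ by $P_k\hat H_j$. In the limit,
\[
D[\epsilon]\le\sum_{k\ne0}L_k[\hat h(k)(\epsilon-G)+Z(k)G].
\]
Listing the real and imaginary parts of $(\hat h(k),Z(k))$ as separate terms, we obtain $(m,A,D)\in\CK$. As $\CK$ is closed, this holds for every triple in $\CG$ with $f<1$.

\section{Operations that preserve the joint $G$-closure}\label{s:ops}

Call a triple \emph{definite} if both of its tensors are positive definite. The first operation is mixing. As in \cite{MBH}, we handle the void by replacing it with a light foam.

\begin{lemma}\label{mix}
Definite triples are dense in $\CG$. Let $(f,K,C)(x)$ be periodic and measurable with finitely many values, each of which is either void or a definite triple in $\CG$. Then $\av f$ and the effective tensors of $K(x)$ and $C(x)$ form a triple in $\CG$.
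\end{lemma}

\begin{proof}
Consider the foam with one cubic hole of rational side $1-\delta$ in each unit cell. Its triple is definite and tends to zero with $\delta$. We use three standard facts. Each holds for conduction and elasticity along the same sequence of geometries.

(a) For uniformly positive definite and bounded coefficients, effective tensors are continuous under convergence in measure. Moreover, filling a phase with an ever finer periodic composite is equivalent in the limit to filling it with the homogenized composite \cite{All}.

(b) The latter statement also holds when a union of voxels is filled with the foam, because its holes are isolated \cite{CSJP,OSY}.

(c) If the void in a fixed geometry is filled with homogenized foam, the effective tensors tend to the original ones as $\delta\to0$. This is immediate from the variational definition.

By (a) and (b), all mixtures of solid and homogenized foam have triples in $\CG$, and these are definite. By (c), any finite set of triples in $\CG$ can be approximated by such mixtures with a common small $\delta$. Substitute these mixtures for the definite values of $(f,K,C)(x)$, and foam for the void. Changing the coefficients by factors close to one changes the effective tensors by at most those factors, so (a) and (c) finish the proof.
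\end{proof}

The second operation is to coat a material with successive layers of solid having normals $n_j$. In reduced variables the lamination formulas of Tartar \cite{Tar} and Francfort and Murat \cite{FM} read
\begin{equation}\label{coat}
(m,A,D)\ \longmapsto\ \Big(1+\sum_j m_j\Big)(m,A,D)+\sum_j m_j\,(1,P_{n_j},L_{n_j}),
\end{equation}
where the $m_j\ge0$ are arbitrary. By Lemma \ref{mix} and continuity this preserves $\CG$. Starting from void we obtain the \emph{sequential laminates}. Their reduced triples are $\sum m_j(1,P_{n_j},L_{n_j})$.

The third operation is softening. It rests on the following result, which answers Problem 8 in \cite{Bog}.

\begin{theorem}[Bogdan]\label{bog}
For an isotropic solid mixed with void in dimension two or three, the closure of the set of effective elasticity tensors at volume fraction $0<f<1$ consists of the positive semidefinite tensors that lie below the tensor of some sequential laminate with volume fraction $f$.
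\end{theorem}

We need to know that softening can be done without changing the conductivity.

\begin{lemma}\label{soft}
If $(f,K,C)\in\CG$, $f\le f'\le1$ and $0\le C'\le C$, then $(f',K,C')\in\CG$.
\end{lemma}

\begin{proof}
To increase $f$, put a smaller concentric cube of solid in every void voxel. The infima in \eqref{eff} do not change.

For the softening we may assume that $(f,K,C)$ is definite and $C'>0$, since definite triples are dense and the interval $[0,C]$ depends continuously on $C$. Let $S=C^{-1}$. Then $(C')^{-1}-S$ is a sum of tensors $\eta\otimes\eta$ with $\eta$ symmetric, and it suffices to add one of them to $S$.

Fix an isotropic compliance $S_0$. Letting the volume fraction tend to one in Theorem \ref{bog}, we find geometries $\chi_j$ with $\av{\chi_j}\to1$ whose effective compliances, when they are made of $S_0$, tend to $S_0+\eta\otimes\eta$. When $\chi_j$ is made of a material with any compliance $S$, the dual variational principle gives
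\begin{equation}\label{excess}
(S_j^*-S)[\sigma^0]=\min\av{S[\sigma-\sigma^0]}.
\end{equation}
The minimum is over symmetric divergence-free fields that vanish in the void and have average $\sigma^0$. This class does not depend on $S$. Hence if $c_1S_0\le S\le c_2S_0$, a subsequence of $S_j^*-S$ converges to a tensor between $c_1\eta\otimes\eta$ and $c_2\eta\otimes\eta$. That tensor must be $c\,\eta\otimes\eta$ with $c_1\le c\le c_2$.

Next choose an invertible symmetric $\sigma^0$ with $\sigma^0:\eta=0$. For example, in an eigenbasis of $\eta$ take zeros on the diagonal and ones elsewhere. By \eqref{excess} the minimizers $\sigma_j$ converge to $\sigma^0$ in $L^2$. For any vector $b$, the current $\sigma_j(\sigma^0)^{-1}b$ is divergence free, vanishes in the void, has average $b$, and converges to $b$. So when $\chi_j$ is made of a material with conductivity $K$, its effective conductivity tends to $K$.

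Lemma \ref{mix} now gives $(f,K,(S+c\,\eta\otimes\eta)^{-1})\in\CG$. Repeat this step many times with $\delta\eta$ in place of $\eta$. The constants $c_1,c_2$ are uniform while the compliance stays between $S$ and $S+\eta\otimes\eta$, so we come within $O(\delta^2)$ of $S+\eta\otimes\eta$.
\end{proof}

\section{Establishing the main result}\label{s:main}

In this section $d=3$. Let $\CL$ be the closed set of triples $w$ such that $\operatorname{dist}(tw,\CG)=o(t)$ as $t\downarrow0$. By Section \ref{s:bounds}, every limit of points of $t^{-1}\CG$, along any sequence $t\to0$, lies in $\CK$. Our goal is to show that $\CK\subset\CL$.

We first dispose of all questions about thicknesses and junctions. Let $\rho$ be a finite positive measure on pairs $(x,n)$, with $x\in\R^3/\Z^3$ and $n$ a unit vector. Put
\[
K_\rho[\xi]=\inf_T\int|P_n(\xi+\nabla T)|^2\,d\rho,\qquad
C_\rho[\epsilon]=\inf_u\int L_n[\epsilon+\nabla u]\,d\rho ,
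\]
with $T$ and $u$ smooth and periodic, and let $|\rho|$ be the total mass.

\begin{lemma}\label{meas}
For every such measure, $(|\rho|,K_\rho,C_\rho)\in\CL$.
\end{lemma}

\begin{proof}
Mollify $\rho$ in $x$ at scale $r$ and add $r\,dx\,dn$, obtaining $\rho_r=dx\,\rho_{r,x}(dn)$. The field $w(x)=\int(1,P_n,L_n)\,d\rho_{r,x}$ is continuous and definite. By \eqref{coat}, for each $x$ there is a sequential laminate with triple $tw(x)+O(t^2)$. Approximate $w$ uniformly by a field taking finitely many of its values, and apply Lemma \ref{mix}. This shows that the triple of $\rho_r$ is in $\CL$.

Since $\rho_r$ dominates an average of translates of $\rho$, we have $K_{\rho_r}\ge K_\rho$ and $C_{\rho_r}\ge C_\rho$. Testing with fixed $T$ and $u$ gives the opposite inequalities in the limit $r\to0$.
\end{proof}

\paragraph{Step 1: the target fields.}
Let $(m,A,D)\in\CK$. As $\CL$ is closed we may make small perturbations. By adding a small multiple of $\sum_{l=1}^3(1,P_{e_l},L_{e_l})$ we may assume $D>0$. We may also assume that every $h_i\ne0$. Indeed, replacing a term $(h,Z)=(0,Z)$ by the two terms $(\delta,\pm Z/\sqrt2)$ preserves the identities in \eqref{K1}, raises $\sum h_i^2$ by $2\delta^2$, and does not decrease the right side of \eqref{K2}.

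Write $v_i=h_i^2$, $F_i=Z_i/h_i$ and $P_i=P_{n_i}$. Then
\[
\sum v_iF_i=\sum v_iF_i^TF_i=A,\qquad
D[\epsilon]\le\overline D[\epsilon]:=\min_G\sum v_iL_{n_i}[\epsilon+(F_i-P_i)G].
\]
Choose a minimizer $G$ depending linearly on $\epsilon$. The target currents and stresses are
\[
j_i=F_i\xi,\qquad \sigma_i=L_{n_i}\big(\epsilon+(F_i-P_i)G\big).
\]
They are tangential, meaning that $j_i\cdot n_i=0$ and $\sigma_in_i=0$. The identities for $F_i$ and the optimality of $G$ give
\begin{equation}\label{drift}
\sum v_i(F_i-P_i)^Tj_i=0,\qquad \sum v_i(F_i-P_i)^T\sigma_i=0,
\end{equation}
and hence
\begin{equation}\label{energy}
\sum v_i|F_i\xi|^2=\sum v_i(2j_i\cdot\xi-|j_i|^2)=A[\xi],\qquad
\sum v_i(2\sigma_i:\epsilon-S_1[\sigma_i])=\overline D[\epsilon].
\end{equation}

By a \emph{flux} we mean a periodic measure with values in vectors (a current) or in symmetric matrices (a stress). It is \emph{balanced} if it annihilates the gradients of smooth periodic functions. We construct balanced currents and stresses together, always linearly in the loads $\xi$ and $\epsilon$. In all estimates the loads have unit norm.

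\paragraph{Step 2: lifting to six dimensions.}
Fix a $3\times3$ matrix $B$ whose entries are algebraically independent over $\mathbb Q$. For $z=(p,q)\in\R^3\times\R^3$ put
\[
Xz=p+Bq .
\]
The point $z$ will sit at the position $Xz$ and have the temperature $\xi\cdot(Xz+q)$. The translations by $(p,0)$ with $p\in\Z^3$ are the periods. We will use that
\begin{equation}\label{gen}
X\text{ is injective on every rational affine subspace of dimension at most 3.}
\end{equation}
To see this, note that the determinant of $X$ on a rational three-dimensional subspace is a polynomial in $B$ with rational coefficients. It is not the zero polynomial, because the kernels $\{(-Bq,q)\}$ form an open dense set of three-dimensional subspaces as $B$ varies.

The $i$th family lifts to the plane
\begin{equation}\label{V}
V_i=\{z=(p,q):\ Xz\cdot n_i=0,\ \ q=(F_i-P_i)^TXz\}.
\end{equation}
Given $\delta>0$, replace the $V_i$ by nearby, pairwise distinct, rational planes on which $z\mapsto q$ is injective. Redefine $n_i$ and $F_i$, with $F_i^Tn_i=0$, so that \eqref{V} still holds. Project $j_i$ and $\sigma_i$ so that they are again tangential. If the new planes are close enough, \eqref{drift} and \eqref{energy} hold with errors at most $\delta$.

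Below, $N$ is a large integer. We call a quantity \emph{small} if it is bounded by $c_0\delta N^3+c_\delta N^2$, where $c_0$ is independent of $\delta$ and $N$, and $c_\delta$ is independent of $N$. Masses and total variations are counted per period cell.

The \emph{sheets} of type $i$ are the planes $z+V_i$ with $z\in\Z^6$. Choose a basis $g',g''$ of the lattice $V_i\cap\Z^6$, and let $\alpha_i=|Xg'\times Xg''|$. The \emph{bars} $[z,z+g]$, with $z\in\Z^6$ and $g\in\{g',g'',g'+g''\}$, triangulate these sheets. Choose coefficients such that, summing over these three $g$,
\[
v_ij_i=\sum_g\iota_g\,Xg,\qquad v_i\sigma_i=\sum_g\tau_g\,Xg\otimes Xg .
\]
A bar $[z,z+g]$ with coefficient $\iota$ or $\tau$ carries the flux $\iota Xg$ or $\tau Xg\otimes Xg$ times the uniform probability measure on its projection.

Within a projected sheet, let $\nabla^\perp$ be the gradient rotated by $90^\circ$. Put $\CD=\nabla^\perp$ for currents and $\CD=\nabla^\perp\otimes\nabla^\perp$ for stresses. If $\Phi$ has compact support in the sheet, then $\CD\Phi$ annihilates gradients. On a sheet of type $i$,
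\begin{equation}\label{airy}
\big(\text{uniform flux of density } v_ij_i/\alpha_i\text{ or }v_i\sigma_i/\alpha_i\big)-\big(\text{flux of the bars}\big)=\CD\phi .
\end{equation}
Indeed, for each $g$ let $s$ be an affine coordinate whose integer level lines are the lines of bars parallel to $Xg$. The measures on those bars add up to the density $\alpha_i^{-1}\sum_k\delta_k(s)$, where $\delta_k$ is the Dirac mass at $k$, and $\nabla^\perp s$ is parallel to $Xg$. So $\phi$ is a sum over $g$ of multiples of the fractional part $\{s\}$ for currents, and of $\{s\}^2-\{s\}$ for stresses. Thus $\phi$ is invariant under the lattice, is a polynomial on each triangle, and is continuous in the case of stresses.

\paragraph{Step 3: bounding the drift.}
Keep only the bars $[z,z+g]$ for which $z=(p,q)$ has $q\in Q=\{1,\dots,N\}^3$. For smooth periodic $u$ put $U(q)=u(Bq)$, and let $q_g$ be the $q$-component of $g$. The pairing of the stress in the remaining bars with $\nabla u$ is
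\[
\sum_{q\in Q}\sum_g\tau_gXg\cdot\big(U(q+q_g)-U(q)\big)
=\sum_{q\in\Z^3}\sum_{l=1}^3R_l(q)\cdot\big(U(q+e_l)-U(q)\big).
\]
Here $g$ runs over all types. The right side is obtained by telescoping along a fixed nearest-neighbour path from $0$ to each $q_g$.

Let $c$ be an integer larger than one plus the length of each path. The vectors $R_l(q)$ are bounded independently of $N$ and vanish outside $[-c,N+c]^3$. For $q\in[c,N-c]^3$ we have
\[
R_l(q)=\sum_g(q_g)_l\,\tau_gXg .
\]
By \eqref{V} this is the $l$th row of $\sum v_i(F_i-P_i)^T\sigma_i$, so by \eqref{drift} it has size at most $\delta$.

We cancel this imbalance with further bars, called \emph{links}. They are the segments $[z,z+g]$ with $z\in\Z^6$, $q\in[-c,N+c]^3$, and $g=(p',e_l)$, where $p'\in\{0,e_1,e_2,e_3\}$. For each $l$ the four vectors $Xg=p'+Be_l$ span $\R^3$. So a fixed linear rule gives coefficients with $\sum\tau Xg=-R_l(q)$. For currents the same calculation gives scalars $R_l(q)$, controlled by the first identity in \eqref{drift}, and we give the link with $p'=0$ the coefficient $-R_l(q)$. The fluxes are now balanced, and their total variation on the links is small.

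\paragraph{Step 4: filling in the sheets.}
Let $\psi(q)$ be a smooth cutoff supported in $[c,N-c]^3$ and equal to one on $[2c,N-2c]^3$, with derivatives bounded independently of $N$. On each sheet add the flux $\CD\Phi$, where $\Phi=\psi\phi$. This function has compact support because $q$ is injective on the sheet, so the fluxes remain balanced.

Call the part of a sheet where $q\in(2c,N-2c)^3$ its \emph{core}. By \eqref{airy} the flux of the sheet is uniform there. Each point of $\Z^6$ is the base corner of one lattice parallelogram of type $i$, so the projected cores of type $i$ have area $\alpha_iN^3+O(N^2)$. The rest of the flux of the sheets lies on $O(N^2)$ closed triangles, with bounded variation on each. Its total variation is therefore small.

\paragraph{Step 5: letting the sheets pass through one another.}
On each sheet let $\Pi$ be the union of the closed triangles on which $q$ takes some value in $[-c,N+c]^3$. This compact set carries all the flux of the sheet. Modulo periods, only finitely many $\Pi$ are nonempty. Let $\CN$ be the set of points of $X\Pi$ that also lie in $X\Pi'$ for another sheet, or on the projection of a link not contained in the sheet. By \eqref{gen}, distinct sheets project to distinct planes. So $\CN$ is a compact subset of finitely many lines.

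On each projected sheet choose, consistently with the periods, a smooth compactly supported cutoff $\zeta$, with $0\le\zeta\le1$, that equals one near $\CN$. Its support can have arbitrarily little area. Divide every triangle into $J^2$ similar \emph{fine} triangles. For currents, let $\Phi_J$ take on each fine triangle the value of $\Phi$ at its centroid. For stresses, let $\Phi_J$ be the continuous piecewise linear interpolant of $\Phi$. Now subtract the balanced flux
\begin{equation}\label{fine}
\CD\big(\zeta(\Phi-\Phi_J)\big).
\end{equation}

For currents, $\Phi-\Phi_J$ is $O(J^{-1})$ and has bounded gradient on each fine triangle. For stresses it is continuous and $O(J^{-2})$, with gradient $O(J^{-1})$ and bounded second derivatives on each fine triangle. In both cases, once $J$ is large, \eqref{fine} has variation at most $c'J^{-2}$ on each closed fine triangle, where $c'$ does not depend on $\zeta$. Choosing first $\zeta$ and then $J$, we make the total area of the supports of the cutoffs, and the total variation of \eqref{fine}, at most one.

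We also take $J$ so large that every fine triangle meeting $\CN$ lies in the interior of $\{\zeta=1\}$. In that interior the flux of the sheet consists of its bars and $\CD\Phi_J$, and so is carried by fine edges.

Let $\CS\subset\R^6$ be the union of the links, all fine edges of every $\Pi$, and those closed fine triangles whose projections miss the corresponding $\CN$. The fluxes are carried by $X\CS$. We claim that
\begin{equation}\label{inj}
X\text{ is injective on }\CS .
\end{equation}
Suppose that $z,z'\in\CS$ and $Xz=Xz'$. If both points lie on segments, then $z=z'$ by \eqref{gen}, since two segments with rational endpoints lie in a rational affine subspace of dimension at most three. If $z$ lies in a retained triangle, then $Xz\notin\CN$. So $z'$ is in the same sheet, and again $z=z'$.

\paragraph{Step 6: the measure and its effective tensors.}
Let $\rho_0$ have area density $v_i/\alpha_i$ and normal $n_i$ on the projected cores of type $i$, outside the supports of the cutoffs $\zeta$. Up to a small error its mass in type $i$ is $v_iN^3$. Our fluxes equal $j_i\,d\rho_0$ or $\sigma_i\,d\rho_0$ plus remainders on the individual sheets and links. These remainders have small total variation.

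Let $\rho_1$ be the sum of the variation measures of all the remainders, as the loads run through orthonormal bases. Attach to each remainder the normal of its sheet, or any fixed normal to its link. Then $|\rho_1|$ is small, and for any unit load the remainder has a tangential density of norm at most one with respect to $\rho_1$. Put $\rho=\rho_0+\rho_1$.

Use these stress densities, on $\rho_0$ and on $\rho_1$, in the maximum in \eqref{plate}. The term containing $\nabla u$ drops out because the stress is balanced. Treat the current in the same way, using $|P_nb|^2\ge2j\cdot b-|j|^2$ for tangential $j$. By \eqref{energy},
\begin{equation}\label{lower}
C_\rho[\epsilon]\ge N^3\,\overline D[\epsilon]-\text{small},\qquad
K_\rho[\xi]\ge N^3A[\xi]-\text{small}.
\end{equation}

For the upper bound on $K_\rho$, \eqref{inj} allows us to define a periodic function on $X\CS$ by
\[
T(X(p,q))=\xi\cdot q .
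\]
It is affine on each of the closed triangles and segments that make up the periodic polyhedron $X\CS$. Hence it is Lipschitz, and it has a periodic Lipschitz extension. By \eqref{V} its tangential gradient on a triangle of type $i$ is $(F_i-P_i)\xi$. Its derivative along every segment is bounded independently of $\delta$, $N$ and $J$.

We must check that the size of the Lipschitz constant does no harm. Let $\mathcal H$ be area on the triangles plus length on the segments of $X\CS$. The $x$-marginal of $\rho$ is bounded by a multiple of $\mathcal H$. So in the definition of $K_\rho$ we may replace $\nabla T$ by any element of $\mathcal E$, the closure in $L^2(\mathcal H)$ of the smooth periodic gradients.

Mollify the extension of $T$ and take a weak limit of the gradients. This gives a field $\gamma\in\mathcal E$ whose components along the triangles and segments are the derivatives of $T$.

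The space $\mathcal E$ also contains all square-integrable fields that are supported on the segments and normal to them. To see this, take a line $\ell$ through $x_0$, a vector $b$ normal to it, a smooth function $\theta$ supported in a ball of diameter less than one, and a smooth cutoff $\beta$ equal to one near zero. The gradients of
\[
\theta(x)\;b\cdot(x-x_0)\;\beta\big(\operatorname{dist}(x,\ell)/r\big)
\]
are bounded, and as $r\to0$ they converge pointwise to $\theta b$ on $\ell$ and to zero elsewhere.

We may therefore take $\gamma$ tangent to the segments. Then $P_n(\xi+\gamma)=F_i\xi$ on the triangles of type $i$, and $P_n(\xi+\gamma)$ is uniformly bounded on the segments. By \eqref{energy},
\begin{equation}\label{upper}
K_\rho[\xi]\le N^3A[\xi]+\text{small}.
\end{equation}

Apply Lemma \ref{meas} to $N^{-3}\rho$, and let $N\to\infty$ and then $\delta\to0$. Since $C_\rho\le|\rho|C_1$, we can pass to a convergent subsequence. By \eqref{lower} and \eqref{upper} we obtain
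\[
\Big(\sum v_i,\ A,\ D'\Big)\in\CL,\qquad \sum v_i\le m,\qquad D'\ge\overline D\ge D>0 .
\]
So $\CG$ contains triples $t(\sum v_i,A,D')+o(t)$. By Lemma \ref{soft} we can raise their volume fraction to $tm+o(t)$ and lower their elasticity tensor to $(1-o(1))tD$. Thus $(m,A,D)\in\CL$, as required.

\section{Sequential laminates for planar and extruded materials}\label{s:2d}

Now let $d=2$ and let the solid be isotropic. If $\tau$ is a unit vector perpendicular to $n$, then $P_n=\tau\otimes\tau$ and $L_n[\epsilon]=E(\tau\cdot\epsilon\tau)^2$. In a list satisfying \eqref{K1} and \eqref{K2} we have $Z_i=\tau_i\otimes z_i$ for some vectors $z_i$, and $A=\sum z_i\otimes z_i$. Inequality \eqref{K2} extends to complex arguments. Taking $G=\xi\otimes\omega$ and $\epsilon=\sym G$ gives
\[
D[\xi\otimes\omega]\le E\sum|z_i\cdot\xi|^2\,|\omega\cdot\tau_i|^2=E\,A[\xi].
\]
Together with \eqref{tr}, this proves that \eqref{2d} is necessary.

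Conversely, suppose that $D\ge0$ and \eqref{2d} holds. Write $D=E\sum_{r=1}^3H_r\otimes H_r$ with real symmetric matrices $H_r$. The second condition in \eqref{2d} says that the Hermitian matrix
\[
A-\sum_{r=1}^3H_r\,\omega\bar\omega^TH_r
\]
is positive semidefinite. It therefore equals $w_4\bar w_4^T+w_5\bar w_5^T$ for some $w_4,w_5\in\mathbb C^2$.

Each $w_r$ equals $H_r\omega$, where $H_r$ is the real matrix with columns $\operatorname{Re}w_r$ and $\operatorname{Im}w_r$. Multiplying $w_r$ by a phase multiplies $H_r$ on the right by a rotation, and a suitable rotation makes any real $2\times2$ matrix symmetric. So we may take $H_4$ and $H_5$ to be symmetric.

Now $\omega\bar\omega^T=I+\mathrm iR$, where $R$ is the rotation by $90^\circ$, and $HRH=(\det H)R$ for symmetric $H$. Separating real and imaginary parts, we find
\begin{equation}\label{HH}
\sum_{r=1}^5H_r^2=A,\qquad \sum_{r=1}^5\det H_r=0 .
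\end{equation}
The second identity says that the positive semidefinite tensor $\mathbb M=\sum_{r=1}^5H_r\otimes H_r$ has $\mathbb M_{1122}=\mathbb M_{1212}$, so that it is symmetric in all four indices. Such a tensor is a finite sum $\sum m_j\tau_j^{\otimes4}$ with $m_j\ge0$ and $|\tau_j|=1$. This result of Avellaneda and Milton \cite{AM} is dual to the fact that nonnegative binary quartics are sums of squares.

Contracting the two middle indices and using \eqref{HH} gives $\sum m_j\tau_j\otimes\tau_j=A$. Hence there is a sequential laminate with reduced triple $(\Tr A,A,E\,\mathbb M)$. As $\Tr A\le m$ and $E\,\mathbb M\ge D$, Lemma \ref{soft} shows that \eqref{2d} is sufficient.

This also settles a purely elastic problem. Extrude a planar geometry along $x_3$, using a three-dimensional isotropic solid with moduli $E$, $\mu$ and Poisson's ratio $\nu$. Let $\epsilon'$ be the in-plane block of a strain $\epsilon$, and let $C_1'$ be the plane-strain tensor of the solid, whose planar Young's modulus is $E/(1-\nu^2)$. The energy density of the solid is
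\[
E\epsilon_{33}^2+C_1'[\epsilon'+\nu\epsilon_{33}I]+4\mu(\epsilon_{13}^2+\epsilon_{23}^2).
\]
By convexity the trial displacement can be taken independent of $x_3$. So the effective energy of the extruded material is
\begin{equation}\label{ext}
fE\epsilon_{33}^2+C^*[\epsilon'+\nu\epsilon_{33}I]+4\mu\,K^*[(\epsilon_{13},\epsilon_{23})],
\end{equation}
where $(f,K^*,C^*)$ is the planar triple of the cross-section made of $C_1'$.

\section{Isotropic materials and single loads in three dimensions}\label{s:exp}

Let $d=3$ and let the solid be isotropic. Then
\[
L_n[\epsilon]=2\mu\big(|P_n\epsilon P_n|^2+\vartheta(\Tr P_n\epsilon)^2\big)
\]
for symmetric $\epsilon$, where $\vartheta=\nu/(1-\nu)\in(-\frac12,1)$.

\paragraph{Isotropic materials.}
Suppose that $m>0$, $A=aI$ and $D$ is isotropic. Let $x=3a/(2m)$, and let $y_\kappa$ and $y_\mu$ be the bulk and shear moduli of $D$ divided by those of $m\int L_n\,dn$, where $dn$ has mass one. The Hashin--Shtrikman bounds are $x,y_\kappa,y_\mu\le1$. We claim that $(m,A,D)\in\CK$ if and only if $0\le x\le1$ and there is one $s\in[0,1]$ for which
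\begin{equation}\label{iso}
0\le y_\kappa\le\frac{(1+s\gamma_\kappa)x}{1+s\gamma_\kappa x},\qquad
0\le y_\mu\le\frac{(1+s\gamma_\mu)x}{1+s\gamma_\mu x},\qquad
\gamma_\kappa=\frac{-2\nu}{1+\nu},\quad \gamma_\mu=\frac{7\nu-3}{7-5\nu}.
\end{equation}

For a matrix $Z$ with $Z^Tn=0$, let $Z'=ZP_n$ be its in-plane block. Put $\ell_\kappa(Z)=L_n[Z]/2\mu$, and let $\ell_\mu(Z)$ be the sum of $L_n[Z\epsilon]/2\mu$ over an orthonormal basis of trace-free symmetric matrices $\epsilon$. For such a basis, $\sum\epsilon_{ij}\epsilon_{kl}=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\frac13\delta_{ij}\delta_{kl}$. Hence
\[
\ell_\mu(Z)=\tfrac34|Z|^2+\tfrac14|Z'|^2+\tfrac14(\Tr Z)^2-\tfrac13|\sym Z'|^2
+\vartheta\big(|\sym Z|^2-\tfrac13(\Tr Z)^2\big).
\]
Both forms are thus weighted sums of the squared norms of four orthogonal parts of $Z$. The weights are
\[
\begin{array}{c|cccc}
&\text{multiple of }P_n&\text{symmetric trace-free part }Z^\circ\text{ of }Z'&\text{skew part of }Z'&Z-Z'\\\hline
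\ell_\kappa&1+2\vartheta&1&0&0\\
\ell_\mu&7/6+\vartheta/3&2/3+\vartheta&1&3/4+\vartheta/2
\end{array}
\]
In each row the second weight is $1+\gamma>0$ times the first, with $\gamma$ as in \eqref{iso}. The last two weights are smaller than the first.

By \eqref{K1}, $\sum|Z_i|^2=\sum h_i\Tr Z_i=2mx$. The Cauchy--Schwarz inequality then gives $\frac12\sum(\Tr Z_i)^2\ge2mx^2$. So $\sum|Z_i^\circ|^2=2msx(1-x)$ for some $s\in[0,1]$. Put $G=\lambda\epsilon$ in \eqref{K2}, and either take $\epsilon=I$ or sum over the trace-free basis. In each case
\begin{equation}\label{lam}
y\le\frac1{2m}\sum\Big(|(1-\lambda)h_iP_{n_i}+\lambda Z_i|^2+\gamma\lambda^2|Z_i^\circ|^2\Big)
\le x+(1-x)\big((1-\lambda)^2+s\gamma x\lambda^2\big).
\end{equation}
Minimizing over $\lambda$ gives \eqref{iso}.

Conversely, average over all rotations the three terms
\[
(h,Z)=\sqrt m\,(1,xP_n),\qquad \big(0,\sqrt{m(1-s)x(1-x)}\,P_n\big),\qquad (0,Z^\circ),
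\]
where $|Z^\circ|^2=2msx(1-x)$. Then \eqref{K1} holds. By averaging, the minimizing $G$ in \eqref{K2} can be taken to be a linear function of $\epsilon$ that commutes with rotations. It is then a multiple of $\epsilon$ on the hydrostatic matrices and on the trace-free ones. No loss occurs in the estimates that led from \eqref{K2} to \eqref{lam}, and the claim follows.

If $0\le\nu\le3/7$, both values of $\gamma$ are nonpositive and \eqref{iso} reduces to $0\le y_\kappa,y_\mu\le x\le1$. This is \eqref{box}. All these points are attained at every $m$, by the isotropic sequential laminate with $\sum m_j=xm$ followed by Lemma \ref{soft}.

For any other $\nu$ one of the $\gamma$ is positive, and $\CK$ contains a definite isotropic triple $w$ with the corresponding $y>x$. Section \ref{s:main} provides materials with reduced triples $tw+o(t)$. Coating along the eigenvectors of $A$, with $\sum m_j=o(t)$, makes $A$ isotropic. Softening by $o(t)$ makes $D$ isotropic. For small $t$ we still have $y>x$.

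By \eqref{coat}, a further isotropic coating multiplies both $m(y-x)$ and $m(1-x)$ by $1+\sum m_j$. We can therefore reach any prescribed $a>0$ with $y>x$ and with $m$ as close as we like to $3a/2$. Lemma \ref{soft} then gives every larger $m$. So \eqref{box} fails for some material at every $0<f<1$ and every $0<x<1$.

\paragraph{A single load.}
Let $(m,A,D)\in\CK$ be definite. Taking $\epsilon=\sym G$ in \eqref{K2} and using \eqref{plate}, we get
\[
D^{-1}[\sigma^0]\ge\sup_G\Big(2\sigma^0:G-\sum L_{n_i}[Z_iG]\Big)
=\min\Big\{\sum S_1[s_i]:\ s_i=s_i^T,\ s_in_i=0,\ \sum Z_i^Ts_i=\sigma^0\Big\}.
\]
For admissible $s_i$ we have
\[
\sum s_i^2-M=\sum(s_i-Z_iA^{-1}\sigma^0)^T(s_i-Z_iA^{-1}\sigma^0)\ge0 .
\]
Take $\lambda>0$ with $|\nu|\le\lambda\le1$. Let $\Lambda\ge0$ equal $1-|\nu|\lambda$ on an eigenvector of $M$ for $M_3$, and $1-|\nu|/\lambda$ on its orthogonal complement. If $s_i$ has eigenvalues $s',s'',0$ with $|s'|\ge|s''|$, then
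\[
E\,S_1[s_i]=s'^2+s''^2-2\nu s's''\ge(1-|\nu|\lambda)s'^2+(1-|\nu|/\lambda)s''^2\ge\Tr(\Lambda s_i^2).
\]
Hence $E\,D^{-1}[\sigma^0]\ge(1-|\nu|\lambda)r_3^2+(1-|\nu|/\lambda)r_1^2$. Maximizing over $\lambda$ gives \eqref{Wb}.

To prove sharpness we work in an eigenbasis of $M$, first increasing $M$ slightly if it is singular. Write $E_k=e_k\otimes e_k$ and let $\pm$ be the sign of $\nu$, either sign if $\nu=0$. If $r_1\ge r_3$, take the three stresses $c_{kl}(E_k\pm E_l)$, $k<l$, with $c_{kl}^2=M_k+M_l-\frac12\Tr M$. If $|\nu|r_3\le r_1\le r_3$, take the two stresses $\sqrt{M_k}\,(E_k\pm(r_3/r_1)E_3)$, $k=1,2$. In the remaining case increase $M_2$ until $r_1=|\nu|r_3$, and take the same two stresses.

In each case the stresses $s_i$ are singular, $M':=\sum s_i^2\ge\sigma^0A^{-1}\sigma^0$, and $\sum S_1[s_i]$ is as close as we like to $W$. Let $n_i$ be a null vector of $s_i$, and put $Z_i=s_i(M')^{-1}\sigma^0$. Then $\sum Z_i^Ts_i=\sigma^0$ and $\sum Z_i^TZ_i\le A$.

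For small $\delta$ we form a list from the following terms:
\begin{itemize}
\item the terms $(0,\sqrt{1-\delta}\,Z_i)$;
\item the three terms $(1/\delta,\ \delta E_kA)$, which make $\sum hZ=A$;
\item terms $(0,Z)$ with $Z$ of rank one, chosen to bring $\sum Z^TZ$ up to $A$;
\item three terms $(1/\delta,0)$ with normals $e_1,e_2,e_3$.
\end{itemize}
Then \eqref{K1} holds for large $m$. Let $D$ be the largest tensor allowed by \eqref{K2}. Write $\sigma^0=\sum_k\tilde s_k$ with $\tilde s_k$ symmetric and $\tilde s_ke_k=0$. In \eqref{plate}, use $s_i/\sqrt{1-\delta}$ for the first group of terms and $\delta\tilde s_k$ for the last. The terms in $G$ cancel, and we find
\[
\sup_\epsilon\big(2\sigma^0:\epsilon-D[\epsilon]\big)\le\frac1{1-\delta}\sum S_1[s_i]+\delta^2\sum S_1[\tilde s_k].
\]
Add an arbitrarily small laminate triple to make $D$ definite, apply Section \ref{s:main} and Lemma \ref{soft}, and let the perturbations tend to zero slowly with $t$. For any fixed $0<f<1$ this gives triples in $\CG$ with
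\begin{equation}\label{sharp}
K_t^*=tA+o(t),\qquad t\,(C_t^*)^{-1}[\sigma^0]\to W(\sigma^0,A).
\end{equation}

\section{Conclusion}\label{s:con}

The preceding sections prove three theorems.

\begin{theorem}
Let the solid have any positive definite elasticity tensor. For $d=2$ or $3$, the reduced triple \eqref{red} of every member of $\CG$ with $f<1$ lies in the closed convex cone $\CK$ defined by \eqref{K1} and \eqref{K2}. For $d=3$ this cone is the joint $G$-closure of light materials. That is, $(m,A,D)\in\CK$ if and only if there are printed materials, indexed by $t\to0$, such that
\[
t^{-1}(f_t,K_t^*,C_t^*)\to(m,A,D).
\]
\end{theorem}

\begin{theorem}
Let $d=2$, let the solid be isotropic, and let $0<f<1$. Then $(f,K^*,C^*)\in\CG$ if and only if $0\le K^*<I$, $0\le C^*<C_1$, and the reduced triple satisfies \eqref{2d}. Equivalently, $C^*\geq0$ and some sequential laminate has conductivity exactly $K^*$, volume fraction at most $f$, and elasticity tensor at least $C^*$. The elastic $G$-closure of extruded three-dimensional materials consists of the corresponding tensors \eqref{ext}.
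\end{theorem}

\begin{theorem}
Let $d=3$, let the solid be isotropic, and let $0<f<1$.
\begin{enumerate}
\item[(a)] Every isotropic triple in $\CG$ satisfies \eqref{iso} for some $s\in[0,1]$, and all of this region is attained in the limit of low density.
\item[(b)] If $0\le\nu\le3/7$, the isotropic triples in $\CG$ with volume fraction $f$ form exactly the closure of the positive solutions of \eqref{box}. For every other $\nu$, and every $0<k^*<2f/(3-f)$, some isotropic triple in $\CG$ with this $f$ and $k^*$ violates \eqref{box}.
\item[(c)] Every definite triple in $\CG$ with volume fraction $f$ satisfies the compliance bound \eqref{Wb}. For every $\sigma^0$ and every $A>0$ the bound is asymptotically attained in the sense of \eqref{sharp}.
\end{enumerate}
\end{theorem}

Bogdan's theorem enters only through the softening in Lemma \ref{soft}. The bounds do not depend on it. Neither do the constructions, in Sections \ref{s:main} and \ref{s:2d}, of materials with the prescribed conductivity and at least the prescribed stiffness.

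We have not determined the anisotropic joint $G$-closure in three dimensions at a fixed positive density. There $\CK$ is an outer bound, and by the first theorem it is the smallest closed cone containing all reduced triples. Our construction needs free space for the sheets to pass through one another, so further constraints may appear in dense materials.

Finally, all of this is within linear elasticity, and the materials have structure on many length scales. They are benchmarks for the numerical search for simpler geometries. They suggest that a search for stiff insulators should include geometries in which neighbouring parts of the solid are at very different temperatures.

\end{document}
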